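# Metastability of crystallized merons in spin-1 Bose gases with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square meron crystal of a homogeneous spin-1 condensate with Rashba coupling is studied analytically. We construct it as an exact solution of the Gross-Pitaevskii equation, with charges exactly $\pm1/2$. For every ferromagnetic interaction ratio, we prove that it is stable against small perturbations of all wavelengths once the spin-exchange energy is small compared with the spin-orbit energy. The density interaction may be arbitrarily strong, and at fixed density there is no upper critical coupling. To first order in the interactions, this crystal and the plane wave are the only local energy minima among finite superpositions of single-particle ground states. Weak antiferromagnetic exchange turns the crystal into a saddle point.

---

Spin-orbit coupling (SOC) can be imposed on a Bose-Einstein condensate (BEC) by laser light [1]. When it has the Rashba form, the single-particle ground states fill a ring in momentum space, and the interactions decide how the ring is occupied. A homogeneous ferromagnetic (FM) spin-1 gas selects one plane wave (PW) [2]. Nevertheless, Su *et al.* [3] found in simulated quenches of $^{87}$Rb that the gas sometimes ends in a square lattice of merons and antimerons. They described this spin vortex lattice (SVL) by four plane waves and showed that its energy exceeds that of the PW. They also estimated that it becomes unstable at strong SOC, when the lattice constant reaches the healing length.

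Later work has not, to our knowledge, settled whether the SVL is a local energy minimum. Xu *et al.* [4] classified it by symmetry, and Ruokokoski *et al.* [5] showed that uniform density requires counterpropagating pairs of waves. Both groups found the lattice numerically as a ground state of trapped gases at strong SOC. Related square superlattices survive real-time propagation over finite times [6]. Metastable vortex lattices have been argued for on qualitative energetic grounds [7], and dipolar forces can produce a meron ground state [8]. A recent Bogoliubov study [9] expands about a uniform spinor. In this work, we prove that the SVL of the homogeneous gas is metastable, with contact interactions alone, and we determine its competitors on the ring. The reduction to a few modes near the symmetry-generated zero modes follows the strategy used for convection rolls [10] and Abrikosov lattices [11]. Here the shear stiffness vanishes with the spin exchange, and the estimates must hold however large the density interaction is.

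We write the order parameter as a complex Cartesian vector $\psi(x,y)$ [12]. The SOC is $V(p_xF_x+p_yF_y)$, the density and spin-exchange couplings are $g_n$ and $g_s$, and the mean density is $\bar n$. Length, energy and density are measured in units of $\hbar/mV$, $mV^2$ and $\bar n$. In this basis $\mathbf p\cdot\mathbf F$ is the curl, and the squared spin density is $|\psi|^4-|\psi\cdot\psi|^2$. Up to a constant, the energy per particle is

$$
E=A[\psi]+\frac g2\langle|\psi|^4\rangle+\frac\lambda2\langle|\psi\cdot\psi|^2\rangle,\qquad A=\frac{1-\nabla^2}{2}+\nabla\times, \tag{1}
$$

$$
g=\frac{(g_n+g_s)\bar n}{mV^2}>0,\qquad \lambda=-\frac{g_s\bar n}{mV^2}.
$$

Brackets denote spatial averages, $(f,f')=\langle\bar f\cdot f'\rangle$, and $A[\psi]=(\psi,A\psi)$. The Sobolev norms on a period cell are written $\|\cdot\|_s$. The gas is FM when $\lambda>0$. Stationary states obey

$$
A\Psi+P\Psi+\lambda(\Psi\cdot\Psi)\bar\Psi=0,\qquad P=g|\Psi|^2-\mu . \tag{2}
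$$

The lowest band of $A$ has energy $(|\mathbf p|-1)^2/2$ and spinor $\zeta(\mathbf p)=(\mathbf e_z+i\mathbf e_z\times\hat{\mathbf p})/\sqrt2$. The other two bands lie at or above $1/2$. Since $\zeta\cdot\zeta=0$, the PW has $E=g/2$ and is a global minimum for $\lambda\ge0$. The four-wave state of Ref. [3] is

$$
\Psi_0=\frac{h_1+ih_2}{\sqrt2},\qquad h_1=(0,\cos x,\sin x),\qquad h_2=(-\cos y,0,\sin y). \tag{3}
$$

It satisfies $A\Psi_0=0$, $|\Psi_0|=1$ and $\Psi_0\cdot\Psi_0=i\sin x\sin y$. It solves Eq. (2) only when $\lambda=0$.

We first construct the exact crystal.

**Result A.** *There are absolute constants $\lambda_1,C>0$ such that, for all $g>0$ and $|\lambda|\le\lambda_1$, Eq. (2) has a smooth $2\pi$-periodic solution with $\langle|\Psi|^2\rangle=1$ and*

$$
\|\Psi-\Psi_0\|_5+\|P\|_3\le C|\lambda|,\qquad \langle P\rangle=-\lambda/4+O(\lambda^2). \tag{4}
$$

*Its energy exceeds that of the PW by $\lambda/8+O(\lambda^2)$. Its spin texture is a checkerboard of merons with charges exactly $\pm1/2$, with polar cores at the corners. All error terms are uniform in $g$.*

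Write $\Psi=u+iv$ with real $u,v$. Let $\mathcal R$ rotate vectors and their arguments by $\pi/2$, and let $\mathcal I=\mathrm{diag}(-1,1,1)$. We work in the class of fields obeying

$$
\begin{aligned}
(u,v)(x+\pi,y)&=(-u,v)(x,y), & (u,v)(x,y+\pi)&=(u,-v)(x,y),\\
(u,v)&=(-\mathcal Rv,\mathcal Ru), & (u,v)(x,-y)&=(\mathcal Iu,-\mathcal Iv)(x,y).
\end{aligned} \tag{5}
$$

These operations are symmetries of Eq. (1) that fix $\Psi_0$. Scalar fields are taken to be invariant under them. The first line restricts the momenta of $u$ to (odd, even) integers and those of $v$ to (even, odd) integers. The kernel of $A$ is then spanned by $h_1,h_1'$ in $u$ and $h_2,h_2'$ in $v$, and the rotation leaves only $\Psi_0$.

For $\xi=a+ib$ define $B\xi=u\cdot a+v\cdot b$, and let $B_0$ be the same map built from $\Psi_0$. With $\Psi=\Psi_0+\xi$, Eq. (2) and the normalization are equivalent to

$$
A\xi+P\Psi_0=f_1,\qquad 2B_0\xi-\frac{P-\langle P\rangle}{g}=f_2, \tag{6}
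$$

where $f_1=-P\xi-\lambda(\Psi\cdot\Psi)\bar\Psi$ and $f_2=-|\xi|^2$. Regard Eq. (6) first as a linear system with given $f_1,f_2$. We claim that

$$
\|\xi\|_5+\|P\|_3\le C(\|f_1\|_3+\|f_2\|_5), \tag{7}
$$

with $C$ independent of $g$.

Pairing the first equation with $\xi$ and using the second gives

$$
A[\xi]+\frac{\langle(P-\langle P\rangle)^2\rangle}{2g}=\mathrm{Re}(\xi,f_1)-\tfrac12\langle Pf_2\rangle .
$$

The component of $\xi$ along the kernel is $\langle B_0\xi\rangle=\langle f_2\rangle/2$. Also $P=B_0(f_1-A\xi)$, so $\|P\|_{-1}\le C(\|f_1\|_0+\|\xi\|_1)$. Together these yield $\|\xi\|_1\le C(\|f_1\|_0+\|f_2\|_1)$.

Next, $B_0A\xi=-\frac12\nabla^2B_0\xi+\mathcal D\xi$ with a fixed first-order operator $\mathcal D$. Hence

$$
\Big(1-\frac{\nabla^2}{4g}\Big)P=B_0f_1+\tfrac14\nabla^2f_2-\mathcal D\xi .
$$

The inverse of the operator on the left has norm at most one on every Sobolev space. Combining this with elliptic regularity for the first equation of (6), we get

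$$
\|P\|_s+\|\xi\|_{s+2}\le C(\|f_1\|_s+\|f_2\|_{s+2}+\|\xi\|_{s+1}).
$$

Induction over $s=0,\dots,3$ proves Eq. (7).

For fixed $g$, eliminating $P-\langle P\rangle$ leaves a Fredholm system of index zero for $(\xi,\langle P\rangle)$. It is injective by Eq. (7), and therefore solvable. Since $H^3$ and $H^5$ are algebras, the nonlinear problem is a contraction on a ball of radius $C|\lambda|$. This gives the solution and the first part of Eq. (4). Pairing Eq. (6) with $\Psi_0$ gives $\langle P\rangle=-\lambda\langle\sin^2x\sin^2y\rangle+O(\lambda^2)$, which is the second part. Finally, $A[\Psi]$ and $g\langle(|\Psi|^2-1)^2\rangle=\langle P(|\Psi|^2-1)\rangle$ are both $O(\lambda^2)$, which gives the energy.

The spin density $\mathbf S=2u\times v$ satisfies

$$
\mathbf S=(\cos x\sin y,\,-\sin x\cos y,\,\cos x\cos y)+O(\lambda)
$$

in $C^3$. By Eq. (5), it changes sign under a shift by $\pi$ along either axis, and $\mathbf S(x,-y)=\mathcal I\mathbf S(x,y)$. Therefore $\mathbf S\parallel\mathbf e_x$ on the lines $y=\pm\pi/2$. By rotation, $\mathbf S\parallel\mathbf e_y$ on $x=\pm\pi/2$.

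It follows that $\mathbf S$ vanishes at the corners of the cell $|x|,|y|\le\pi/2$, and that $S_z=[1+O(\lambda)]\cos x\cos y$. The zeros at the corners are nondegenerate and are the only ones in the cell. Remove small discs around them. The direction $\mathbf s=\mathbf S/|\mathbf S|$ maps the remaining region into the upper hemisphere, and as the discs shrink its boundary values wind once around the equator. Stokes' theorem gives

$$
\frac1{4\pi}\int\mathbf s\cdot(\partial_x\mathbf s\times\partial_y\mathbf s)\,d^2r=\frac12 .
$$

In adjacent cells $\mathbf s\to-\mathbf s$ and the charge is $-1/2$. This proves Result A.

We now turn to stability, with no symmetry imposed on the perturbation $\xi=(a,b)$. The quadratic part of $E-\mu\langle|\psi|^2\rangle$ about $\Psi$ is

$$
L[\xi]=A[\xi]+\langle P|\xi|^2\rangle+2g\langle|B\xi|^2\rangle+\lambda\langle W(\xi)\rangle, \tag{8}
$$

$$
W=2|u\cdot a-v\cdot b|^2+2|u\cdot b+v\cdot a|^2+(|u|^2-|v|^2)(|a|^2-|b|^2)+4(u\cdot v)\,\mathrm{Re}\,\bar a\cdot b .
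$$

We extend $L$ as a Hermitian form to complex $a$ and $b$, and write $W_0$ for $W$ evaluated at $\Psi_0$. By the first line of Eq. (5), $L$ splits into Bloch sectors $L_{\mathbf q}$, with $\mathbf q$ defined modulo $(2\mathbb Z)^2$. In the sector $\mathbf q$, the field $a$ has momenta $\mathbf q+$(odd, even), and $b$ has momenta $\mathbf q+$(even, odd). The translation modes $Z_1=\partial_x\Psi$ and $Z_2=\partial_y\Psi$ lie at $\Gamma=(0,0)$. The phase mode $(-v,u)$ lies at $M=(1,1)$.

**Result B.** *For every $K>0$ there are $\lambda_0,c>0$ such that, whenever $0<\lambda\le\lambda_0$ and $g\ge\lambda/K$,*

$$
L_{\mathbf q}\ \ge\ c\,\lambda\,\mathrm{dist}(\mathbf q,\{\Gamma,M\})^2\qquad\text{for all }\mathbf q. \tag{9}
$$

*The only zero modes at $\Gamma$ and $M$ are the two translations and the phase.*

The constant $K$ merely bounds the atomic ratio $\eta=\lambda/g=|g_s|/(g_n+g_s)$. Constants in the proof may depend on $K$, but not on $g$ or $\lambda$. We treat $\mathbf q$ near $\Gamma$, near $M$, and away from both.

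Near either point, let $\mathbf k$ be the offset of $\mathbf q$ and remove the factor $e^{i\mathbf k\cdot\mathbf r}$, so that $A$ becomes $A_{\mathbf k}$. In each case we shall find a lower bound

$$
L_{\mathbf q}\ge L'=A_{\mathbf k}+\lambda N .
$$

Here $N$ is independent of $\mathbf k$, is bounded uniformly in $g$ and $\lambda$, and respects the point symmetries in Eq. (5). Moreover, $L'$ still annihilates the symmetry modes at $\mathbf k=0$.

Let $\mathcal E_{\mathbf k}$ be the span of the four lowest-band waves with momenta $\mathbf k\pm\mathbf e_x$ and $\mathbf k\pm\mathbf e_y$ in the sector. We identify it with $\mathcal E_0$ by replacing $\zeta(\mathbf p)$ by $\zeta(\mathbf p+\mathbf k)$ in each wave, which is compatible with the symmetries. For small $\mathbf k$, the operator $A_{\mathbf k}$ preserves $\mathcal E_{\mathbf k}$ and has a fixed gap on its complement. Completing the square gives

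$$
L'[\xi]=(D+\lambda G)[\xi_{\mathcal E}]+L'[\xi_\perp-T\xi_{\mathcal E}],\qquad \|T\|=O(\lambda), \tag{10}
$$

$$
G(\mathbf k)=N_{\mathcal{EE}}-\lambda N_{\mathcal E\perp}(L'_{\perp\perp})^{-1}N_{\perp\mathcal E}.
$$

The last term of Eq. (10) is bounded below by a constant times $\|\xi_\perp-T\xi_{\mathcal E}\|_0^2$. The $4\times4$ matrix $D(\mathbf k)\ge0$ contains the four band energies. By the Neumann series, $G$ is smooth in $\mathbf k$ with uniformly bounded derivatives, and $G=N_{\mathcal{EE}}+O(\lambda)$ together with those derivatives.

At $\mathbf k=0$, the matrix $G$ annihilates the projections of the symmetry modes. These projections are multiples of the corresponding modes of $\Psi_0$, because the projection of $\Psi$ onto $\ker A$ is a multiple of $\Psi_0$. Finally, for any constant $\Lambda\le1/\lambda$,

$$
D+\lambda G\ge\lambda(\Lambda D+G). \tag{11}
$$

It thus suffices to bound $\Lambda D+G$ for one large, fixed $\Lambda$.

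Consider first the neighborhood of $\Gamma$. Put $Z_j^0=\partial_j\Psi_0$, and define

$$
\ell_j=\frac{(Z_j^0,\xi)}{(Z_j^0,Z_j)},\qquad Z=\ell_1Z_1+\ell_2Z_2 .
$$

We obtain $L'$ by subtracting $2g\langle|B(\xi-Z)|^2\rangle$ from $L$. This term is nonnegative and vanishes on the translation modes. The identity $2gBZ_j=\partial_jP$ then removes $g$ altogether. Using $BZ_j=O(\lambda)$, we find

$$
\lambda N[\xi]=\langle P|\xi|^2\rangle+\lambda\langle W_0\rangle+2\,\mathrm{Re}\,(\boldsymbol\ell^0\!\cdot\nabla P,\,B_0\xi)+O(\lambda^2)\|\xi\|_0^2, \tag{12}
$$

where $\ell_j^0=2(Z_j^0,\xi)$. Choose coordinates on $\mathcal E_0$ by

$$
a=\frac{\alpha_1h_1+U_1h_1'}{\sqrt2},\qquad b=\frac{\alpha_2h_2+U_2h_2'}{\sqrt2}.
$$

Introduce the compressions $\epsilon=(k_xU_1,k_yU_2)$ and the shears $\gamma=(k_yU_1,k_xU_2)$. Since $(|\mathbf p+\mathbf k|-1)^2=(\mathbf p\cdot\mathbf k)^2+O(|\mathbf k|^3)$ on the ring,

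$$
D\ge\tfrac14|\epsilon|^2-C|\mathbf k|^3(|\alpha|^2+|U|^2). \tag{13}
$$

The kinetic energy therefore gives no shear stiffness, and this must come from $G$.

At $\mathbf k=0$ and $U=0$, we have $\boldsymbol\ell^0=0$, and $|\xi|^2=|\alpha|^2/2$ is constant in space. Direct averaging gives

$$
\langle W_0\rangle=\tfrac12|\alpha_1-\alpha_2|^2+\tfrac18|\alpha_1+\alpha_2|^2+\tfrac14\mathrm{Re}\,\bar\alpha_1\alpha_2 .
$$

With Eq. (4), this yields

$$
G(0)=\tfrac38|\alpha_1-\alpha_2|^2+\tfrac18|\alpha_1+\alpha_2|^2+O(\lambda)|\alpha|^2 . \tag{14}
$$

The two reflections act as $(k_x,U_1)\to-(k_x,U_1)$ and $(k_y,U_2)\to-(k_y,U_2)$, and both fix $\alpha$. Hence the $\alpha U_1$ entries of $G$ are odd in $k_x$, the $\alpha U_2$ entries are odd in $k_y$, and the $U_1U_2$ entry is odd in both. The corresponding terms are bounded by $C|\alpha||\epsilon|+C|\epsilon|^2$. The $U_1U_1$ entry is $\kappa'k_x^2+\kappa k_y^2+O(|\mathbf k|^4)$ with bounded $\kappa'$, and the $U_2U_2$ entry follows by rotation.

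To find $\kappa$, take $U_1=1$, all other coordinates zero, and $\mathbf k=(0,\tan\vartheta)$. The vector in $\mathcal E_{\mathbf k}$ is

$$
a=\frac{(-i\sin\vartheta\cos x,\,-\cos\vartheta\sin x,\,\cos x)}{\sqrt2},\qquad b=0 .
$$

For this vector,

$$
|\xi|^2=\frac{1+\sin^2\!\vartheta\cos2x}{2},\qquad B_0\xi=\frac{1-\cos\vartheta}{4}\sin2x,\qquad \boldsymbol\ell^0=\Big(\frac{1+\cos\vartheta}{2},0\Big).
$$

The first and third terms of Eq. (12) add up to

$$
\tfrac12\langle P\rangle+\tfrac14\sin^2\!\vartheta\,\langle2P\cos2x+\partial_xP\,\sin2x\rangle=\tfrac12\langle P\rangle ,
$$

because the second average is that of a derivative. The unknown modulation of $P$ has dropped out. Since $\langle W_0\rangle=(1+\sin^2\vartheta)/8+O(\vartheta^4)$, we conclude that

$$
\kappa=\tfrac18+O(\lambda). \tag{15}
$$

For small $\lambda$ and $\mathbf k$, Eqs. (13)–(15) give

$$
\Lambda D+G\ge\tfrac18|\alpha|^2+\tfrac1{16}|\gamma|^2+\Big(\frac\Lambda4-C\Big)|\epsilon|^2-C|\alpha||\epsilon|-C\Lambda|\mathbf k|^3(|\alpha|^2+|U|^2).
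$$

Note that $|\epsilon|^2+|\gamma|^2=|\mathbf k|^2|U|^2$. We fix $\Lambda$ large and then choose $k_0$ small, independently of $\lambda$. For $|\mathbf k|\le k_0$, the right side is at least $c(|\alpha|^2+|\mathbf k|^2|U|^2)$. Equations (10) and (11) now prove Result B near $\Gamma$.

Near $M$, the phase mode satisfies $B(-v,u)=0$ exactly. We may therefore obtain $L'$ simply by lowering $g$ to $\lambda/K$ in the third term of Eq. (8). Use the coordinates

$$
a=\frac{(\delta-\phi)h_2+\tau_2h_2'}{\sqrt2},\qquad b=\frac{(\delta+\phi)h_1+\tau_1h_1'}{\sqrt2},
$$

in which $\phi$ is the phase mode. At $\mathbf k=0$,

$$
\begin{aligned}
|\xi|^2&=|\phi|^2+|\delta|^2+\tfrac12|\tau|^2,\\
B_0\xi&=\delta\sin x\sin y+\tfrac12(\tau_1\cos x\sin y+\tau_2\sin x\cos y),\\
\langle W_0\rangle&=\tfrac14|\phi|^2+\tfrac94|\delta|^2+\tfrac18|\tau|^2 .
\end{aligned}
$$

Writing $\chi=(\delta,\tau_1,\tau_2)$, we obtain

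$$
G(0)=\Big(2+\frac1{2K}\Big)|\delta|^2+\frac{|\tau|^2}{8K}+O(\lambda)|\chi|^2 . \tag{16}
$$

The $\phi$ row of $G(0)$ vanishes exactly, and the half-turn symmetry makes the $\phi\phi$ entry even in $\mathbf k$. For small $\mathbf k$ it follows that

$$
G\ge c|\chi|^2-C|\mathbf k||\phi||\chi|-C|\mathbf k|^2|\phi|^2 .
$$

To order $|\mathbf k|^2$, the matrix $D$ equals $\frac14k_x^2(|\delta+\phi|^2+|\tau_1|^2)+\frac14k_y^2(|\delta-\phi|^2+|\tau_2|^2)$. Hence

$$
D\ge\big(\tfrac18-C|\mathbf k|\big)|\mathbf k|^2|\phi|^2-C|\mathbf k|^2|\chi|^2 .
$$

Taking $\Lambda$ large and then $k_0$ small gives $\Lambda D+G\ge c(|\chi|^2+|\mathbf k|^2|\phi|^2)$. This proves Result B near $M$.

It remains to treat $\mathbf q$ at distance at least $k_0$ from both points. Two ring momenta in one sector must differ by $(\pm1,\pm1)$, $(\pm2,0)$ or $(0,\pm2)$. Such chords of the unit circle end at $\pm\mathbf e_x$ or $\pm\mathbf e_y$, which forces $\mathbf q=\Gamma$ or $M$. In the present region, the kernel of $A$ in a sector therefore contains at most one wave $\zeta(\mathbf p)e^{i\mathbf p\cdot\mathbf r}$, placed in either $a$ or $b$. For this wave $|\xi|^2=1$ everywhere, and

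$$
\langle W_0\rangle=\langle|h_1\cdot\zeta|^2+|h_2\cdot\zeta|^2\rangle=\tfrac14(1+p_x^2)+\tfrac14(1+p_y^2)=\tfrac34 .
$$

Suppose that unit vectors with $L[\xi]\le\lambda/4$ existed along a sequence $\lambda\to0$, with any $g$ and any $\mathbf q$ in this region. Then $A[\xi]=O(\lambda)$. By compactness, a subsequence of the $\mathbf q$ converges, and the periodic parts of $\xi$ converge in $L^2$ to such a wave. Drop the two nonnegative terms of Eq. (8), and recall that $P/\lambda$ is bounded. This gives

$$
\liminf\frac{L[\xi]}{\lambda}\ge-\frac14+\frac34=\frac12,
$$

a contradiction. Thus $L_{\mathbf q}\ge\lambda/4$ in this region for small $\lambda$, and Result B is proved.

Two forms of dynamical stability follow. First, the linearized motion conserves $L\ge0$. A mode with a nonreal frequency would have $L[\xi]=0$, hence $L\xi=0$, and would be static. All Bogoliubov frequencies are therefore real. Second, in a periodic square box whose side is any multiple of $2\pi$, the form $L$ is coercive in $H^1$ on the complement of the three symmetry modes. The crystal is then a strict local minimum of $E-\mu\langle|\psi|^2\rangle$, up to translations and phase. By the usual Lyapunov argument [13], an $H^1$-continuous solution that conserves energy and particle number stays close to this family if it starts close enough. The admissible size of the perturbation may depend on the box.

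In physical units, the sufficient condition for stability is

$$
mV^2\ \ge\ |g_s|\bar n/\lambda_0 , \tag{17}
$$

and the choice $K=1$ already covers $^{87}$Rb. The lattice constant is comparable to the healing length when $g\sim1$, which is where Ref. [3] places an instability. Result B holds from $g\gg1$ through $g\ll1$, so this crossover does not by itself destabilize the homogeneous crystal. At fixed density, the crystal remains stable as $V\to\infty$.

To see why the quenches of Ref. [3] produce just two patterns, we examine all finite superpositions on the ring,

$$
\psi=\sum_{j=1}^n\Big[c_j^+\zeta(\mathbf p_j)e^{i\mathbf p_j\cdot\mathbf r}+c_j^-\zeta(-\mathbf p_j)e^{-i\mathbf p_j\cdot\mathbf r}\Big],\qquad \mathbf p_j=(\cos\theta_j,\sin\theta_j).
$$

The $n$ axes $\pm\mathbf p_j$ are distinct and occupied, and one amplitude on an axis may vanish. These states carry the energy to first order in the interactions. It equals $g\mathcal Q/2$, where

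$$
\mathcal Q=\langle|\psi|^4\rangle+\eta\langle|\psi\cdot\psi|^2\rangle .
$$

**Result C.** *Let $\eta>0$, and vary the amplitudes and the angles at fixed $n$ and $\langle|\psi|^2\rangle=1$. Up to rotation, translation and phase, the only local minima of $\mathcal Q$, for any $n$, are the PW and $\Psi_0$.*

For each axis define

$$
w_j=|c_j^+|^2+|c_j^-|^2,\qquad m_j=|c_j^+|^2-|c_j^-|^2,\qquad Y_j=2c_j^+c_j^- .
$$

We regard $Y_j$ as a vector in $\mathbb R^2$. The pair $(Y_j,m_j)$ ranges freely over $\mathbb R^3\setminus\{0\}$, and its length is $w_j$. The spinor overlaps are $\bar\zeta(\mathbf p)\cdot\zeta(\mathbf p')=(1+t)/2$ and $\zeta(\mathbf p)\cdot\zeta(\mathbf p')=(1-t)/2$, with $t=\mathbf p\cdot\mathbf p'$.

A single axis contributes the constants $w_j$ and $Y_j$ to $|\psi|^2$ and $\psi\cdot\psi$, respectively. The cross terms have momenta $\pm\mathbf p_j\pm\mathbf p_l$, which determine the pair of axes. Parseval's identity therefore gives

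$$
\begin{aligned}
\mathcal Q={}&\Big(\sum_jw_j\Big)^2+\eta\Big|\sum_jY_j\Big|^2\\
&+\sum_{j<l}\Big[(\tfrac12+\eta)(1+t^2)w_jw_l+\tfrac12(1+t^2)Y_j\cdot Y_l+(1-2\eta)\,t\,m_jm_l\Big],
\end{aligned} \tag{18}
$$

where $t=\cos(\theta_j-\theta_l)$ and $|t|<1$. For $n=1$ we have $\mathcal Q=1+\eta|Y_1|^2$, whose only local minimum is the PW. Now let $n\ge2$, consider a local minimum with value $\mathcal Q_*$, and put $(z_j,d_j)=(Y_j,m_j)/w_j$.

We begin by bounding $n$. Transfer weight from axis $l$ to axis $j$ at fixed $z$ and $d$. The quadratic coefficient of the change must be nonnegative, so

$$
\eta|z_j-z_l|^2\ge J+\eta(1+t^2-2td_jd_l),\qquad J=\tfrac12(1+t^2)(1+z_j\cdot z_l)+td_jd_l .
$$

Using $1+t^2-2td_jd_l\ge1-d_j^2d_l^2$ and $|z|^2+d^2=1$, we obtain

$$
2z_j\cdot z_l+J/\eta\le|z_j|^2|z_l|^2 .
$$

Since $J>0$ whenever $z_j\cdot z_l\ge0$, no $z_j$ vanishes, and any two of them make an angle greater than $60^\circ$. Hence $n\le5$.

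Next consider $\mathcal Q-\mathcal Q_*(\sum w_j)^2$, which has an unconstrained local minimum by homogeneity. It is a sum of three quadratic forms, $F_w[w]+F_Y[Y]+F_m[m]$. Let $\nu$ be the diagonal matrix with entries $\nu_j=(2w_j)^{-1}\partial F_w/\partial w_j$. The first and second variations give

$$
(F_Y+\nu)Y=0,\qquad (F_m+\nu)m=0,
$$

$$
(F_w-\nu)[\delta w]+(F_Y+\nu)[\delta Y]+(F_m+\nu)[\delta m]\ge0, \tag{19}
$$

where $\delta w_j=z_j\cdot\delta Y_j+d_j\delta m_j$. Varying one $m_j$ alone yields $\nu_j|z_j|^2\ge(\mathcal Q_*-1)d_j^2$. As $\mathcal Q_*\ge1$, every $\nu_j$ is nonnegative.

Now take $\delta Y_j=HY_j$ and $\delta m_j=\beta m_j$, with one real $2\times2$ matrix $H$ and one real number $\beta$ for all $j$. By stationarity, the last two terms of Eq. (19) vanish. The resulting vectors $\delta w$ form a linear space $X$ that contains $w$. For $\delta w\in X$ with $\sum\delta w_j=0$, Eqs. (18) and (19) require

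$$
\Big|\sum_j\delta w_je^{2i\theta_j}\Big|^2\ge4\sum_j\delta w_j^2 . \tag{20}
$$

For $n\le4$, no nonzero vector satisfies Eq. (20). Indeed, the Cauchy-Schwarz inequality allows at most equality, and equality would need four distinct collinear points $e^{2i\theta_j}$. Hence $\dim X=1$. For $n=5$, the form on the left is nonnegative and has trace $5$, so Eq. (20) cannot hold on a whole plane. Hence $\dim X\le2$.

On the other hand, a line through the origin contains at most two of the $Y_j$. Quadratic forms $Y\cdot HY$ take independent values on up to three distinct lines. Thus $\dim X\ge2$ for $n=3,4$, and $\dim X\ge3$ for $n=5$. Only $n=2$ survives, and then $\dim X=1$ forces $z_1=-z_2$ and $d_1^2=d_2^2\equiv\Delta<1$.

Orient the two axes so that $d_1=d_2$, and put $\rho=w_1w_2$. On this family,

$$
\mathcal Q=1+\eta(1-\Delta)(1-4\rho)+\rho\big[(\eta+\Delta/2)(1+t^2)+(1-2\eta)t\Delta\big].
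$$

This is affine in $\Delta$, so at a minimum with $\Delta>0$ all mixed second derivatives involving $\Delta$ must vanish. The conditions $\partial_t\mathcal Q=\partial_t\partial_\Delta\mathcal Q=0$ give $t=0$ and $\eta=1/2$. Then $\partial_\Delta\mathcal Q=(5\rho-1)/2$, which vanishes only at the interior point $\rho=1/5$, where $\partial_\rho\partial_\Delta\mathcal Q\ne0$. Therefore $\Delta=0$ and $\mathcal Q=1+\eta-\eta\rho(3-t^2)$. Its only local minimum is $t=0$, $w_1=w_2$, which is $\Psi_0$.

Conversely, let $\pi+\varphi$ be the angle between $Y_1$ and $Y_2$. Expanding Eq. (18) about $\Psi_0$ to second order gives

$$
\mathcal Q=1+\frac\eta4+\frac\eta4\big[3(w_1-w_2)^2+t^2+\varphi^2\big]+\frac{d_1^2+d_2^2+\varphi^2}{16},
$$

so $\Psi_0$ is a local minimum. This proves Result C.

We finally consider an antiferromagnetic gas, $\lambda<0$, for which Result A still supplies the crystal. Take $\xi_0=(h_1,-h_2)/\sqrt2$, which shifts atoms from one helix to the other, and set $\xi=\xi_0-\Psi\,B\xi_0/|\Psi|^2$. Then $B\xi=0$, so the variation preserves the density to first order. Since $B_0\xi_0=0$, we also have $\|\xi-\xi_0\|_1=O(\lambda)$ and $A[\xi]=O(\lambda^2)$. The averages leading to Eq. (14) give

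$$
L[\xi]=\tfrac32\lambda+O(\lambda^2)<0 .
$$

The crystal is therefore a saddle point for weak antiferromagnetic exchange, at every $g$. The sign of $g_s$ that raises the SVL above the PW is also the sign that makes it locally stable.

In summary, the meron crystal of a homogeneous FM spin-1 BEC with Rashba SOC is an exact, metastable solution of the Gross-Pitaevskii equation whenever Eq. (17) holds. To first order in the interactions, it is the only metastable state among finite superpositions on the ring. These are zero-temperature mean-field results. We have not computed $\lambda_0$, so they do not certify the particular trapped simulations of Ref. [3], and they do not determine how often a quench produces the crystal. They suggest that a large box trap with strong isotropic SOC is a suitable place to hold the crystal once it has formed.

---

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

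[2] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

[3] S.-W. Su, I.-K. Liu, Y.-C. Tsai, W. M. Liu, and S.-C. Gou, arXiv:1111.6338; Phys. Rev. A **86**, 023601 (2012). We refer to the version of November 2011.

[4] Z. F. Xu, Y. Kawaguchi, L. You, and M. Ueda, Phys. Rev. A **86**, 033628 (2012).

[5] E. Ruokokoski, J. A. M. Huhtamäki, and M. Möttönen, Phys. Rev. A **86**, 051607(R) (2012).

[6] S. K. Adhikari, arXiv:2104.02197.

[7] P. Nikolić, arXiv:1406.1198.

[8] R. M. Wilson, B. M. Anderson, and C. W. Clark, arXiv:1306.6610.

[9] S. K. Gangwar *et al.*, arXiv:2601.18568.

[10] A. Mielke, Commun. Math. Phys. **189**, 829 (1997).

[11] I. M. Sigal and T. Tzaneteas, arXiv:1308.5446.

[12] T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[13] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987).
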